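\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{\overline{\mathfrak{p}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\flbar}{\overline{\mathfrak{l}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bg}{\boldsymbol{g}}
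\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Derived generalised Kato classes]{Derived generalised Kato classes and\\ Selmer groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of positive even analytic rank and $p>3$ a good ordinary prime. Under mild hypotheses, Castella showed that the generalised Kato class $\kappa_p(E)$ of Darmon--Rotger is nonzero if and only if $\Sel(\Q,V_pE)$ is two-dimensional and restricts nontrivially at $p$. Under the same hypotheses we extend this theorem to every Selmer rank $r$, using Kolyvagin derivatives of $\kappa_p(E)$. The derived classes of order less than $r-2$ vanish, and those of order $r-1$ span the whole Selmer group, with no condition on the restriction at $p$. In particular, $r=2$ if and only if some derived class of order one is nonzero. We also express the classes of orders $r-2$ and $r-1$ in terms of a single generator of $\bigwedge^r\Sel(\Q,V_pE)$.
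\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $p>3$ be a prime of good ordinary reduction, and put
\[
r=\dim_{\Q_p}\Sel(\Q,V_pE).
\]
If $L(E,s)$ has a simple zero at $s=1$, the theorems of Gross--Zagier and Kolyvagin show that a Heegner point spans the Selmer group. For zeros of even order, Darmon--Rotger \cite{DR17,DR16} proposed a substitute for this point. They specialise a $p$-adic family of diagonal cycles to a triple $(f,g,g^*)$, where $f$ is attached to $E$ and $g,g^*$ are dual eigenforms of weight one, and obtain a \emph{generalised Kato class} $\kappa_p(E)\in\Sel(\Q,V_pE)$. When $L(E\otimes\mathrm{ad}^0(g),1)\neq0$, they conjecture that
\begin{equation}\label{eq:DR}
\kappa_p(E)\neq0\quad\overset{?}{\Longleftrightarrow}\quad r=2.
\end{equation}

Suppose that $g$ is a theta series of an imaginary quadratic field $K$ in which $p$ splits. The first cases of \eqref{eq:DR} are due to Castella--Hsieh \cite{CH}. Castella \cite[Thm.~5.2.3]{Cas} then proved, under mild hypotheses, that
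\begin{equation}\label{eq:Cas}
\kappa_p(E)\neq0\quad\Longleftrightarrow\quad r=2\ \text{ and }\ \loc_p\neq0,
\end{equation}
where $\loc_p:\Sel(\Q,V_pE)\to E(\Q_p)\hat\otimes\Q_p$ is the restriction map, and that $\kappa_p(E)$ then spans the strict Selmer group $\Sel_0(\Q,V_pE)=\ker(\loc_p)$. (For CM curves see \cite{CasCM}.) This leaves three gaps. No class is produced when $r>2$. When $r=2$, the criterion involves the condition $\loc_p\neq0$, which follows from the finiteness of the Tate--Shafarevich group but is not known in general. And even under this condition one only obtains a line in the Selmer group.

In this paper we show that all three are overcome by letting $g$ and $g^*$ vary in tame directions. Let $n$ be a product of $i$ suitable primes, split in $K$ and congruent to $1$ modulo $p^k$. We twist the two inducing characters by characters of conductor dividing $n$, and differentiate the diagonal class once at each prime factor of $n$. This gives a class with coefficients in $E[p^k]$. The $p$-adic limits of such classes as $k\to\infty$ are the \emph{derived generalised Kato classes of order $i$}, and we write $\cK_i$ for their span. Thus $\cK_0$ is spanned by $\kappa_p(E)$. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) shows that, under the hypotheses of \cite{Cas} and after a finite extension of scalars,
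\[
\cK_i=0\ \text{ for }i<r-2,\qquad
\cK_{r-2}=\begin{cases}\Sel_0(\Q,V_pE)&\text{if }\loc_p\neq0,\\ 0&\text{if }\loc_p=0,\end{cases}\qquad
\cK_{r-1}=\Sel(\Q,V_pE).
\]
It also covers odd $r$. The assertion about $\cK_0$ is \eqref{eq:Cas}, and the assertion about $\cK_1$ is a form of \eqref{eq:DR} in which $\loc_p$ plays no role:
\[
\cK_1\neq0\quad\Longleftrightarrow\quad r=2.
\]

Theorem~\ref{thm:pf} explains these statements by an exact formula. The construction determines a \emph{nonzero} element $\eta$ of $\bigwedge^r\Sel(\Q,V_pE)$, and each derived class of order $r-2$ or $r-1$ is a contraction of $\eta$, multiplied by a Pfaffian formed from the cohomology of the quadratic twist $E^K$. For $r=2$ and $\eta=P\wedge Q$ we get
\[
\kappa_p(E)=\log_p(P)Q-\log_p(Q)P,
\]
and the classes of order one are multiples of the same expression with $\log_p$ replaced by a limit of restriction maps at the auxiliary primes.

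Our results are modelled on Kolyvagin's structure theorem for derived Heegner classes \cite{Kol}, whose nonvanishing hypothesis is now known in many cases \cite{Zha,Swe,BCGS}; see \cite{Kim} for the analogue for Kato's classes. The Euler system we differentiate is that of Castella--Do \cite{CD}, who applied the theory of Jetchev--Nekov\'a\v r--Skinner to it to obtain results in ranks zero and one and a divisibility in the main conjecture. They assume that $p$ does not divide the class number of $K$, so we go through the construction in a form that avoids this assumption. We take limits by means of Sweeting's ultraprimes \cite{Swe} (see also \cite{Ang}). The principle that a main conjecture forces a Kolyvagin system to be primitive goes back to Mazur--Rubin \cite{MR}, and was developed for Heegner points in \cite{Zan,BCGS}, building on \cite{How}.

The feature particular to our setting is that the classes are unrestricted at one prime of $K$ above $p$ and trivial at the other. This condition is not stable under complex conjugation, and so it ties the cohomology of $E$ to that of $E^K$. It is this coupling that makes the first nonzero classes strict, and lets the next ones fill out the Selmer group.

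We stress that we do not prove that $r=2$ implies $\loc_p\neq0$. Conjecture \eqref{eq:DR} for the underived class is equivalent to that implication by \eqref{eq:Cas}, and it remains open.

\section{Diagonal classes}

In this section we fix the setting, state the results from Iwasawa theory that we use, and extend the $\Lambda$-adic diagonal class to an Euler system.

\subsection{Setting}

Let $E/\Q$ be an elliptic curve of conductor $N$ with Hecke eigenvalues $a_\ell$, and let $p>3$ be a good ordinary prime. Let $K$ be an imaginary quadratic field, of class number $h_K$ and discriminant $D_K$ prime to $N$, in which $p=\pp\ppbar$ splits. Write $N=N^+N^-$, where the primes dividing $N^+$ (resp.\ $N^-$) are split (resp.\ inert) in $K$. Let $\cc\in G_\Q$ be a complex conjugation. Fix a prime $q\nmid pN$ split in $K$ and a ring class character $\chi$ whose conductor is a positive power of $q$, and write $\chi=\psi/\psi^\cc$ with $\psi$ a ray class character of the same modulus. We assume throughout that:
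\begin{itemize}
\item[(h1)] $N^-$ is squarefree, with an odd number of prime factors;
\item[(h2)] $E[p]$ is absolutely irreducible, it is ramified at each prime $\ell\mid N^-$ with $\ell\equiv\pm1\pmod p$, and if $p=5$ then $G_\Q\to\mathrm{Aut}(E[p])$ is surjective;
\item[(h3)] the reduction of $\chi$ is nontrivial on $G_{K_\pp}$, and $L(E/K,\chi,1)\neq0$.
\end{itemize}
These conditions hold in the setting of \cite[\S\S5.1--5.2]{Cas}, where $N^-$ is a prime and in addition $L(E^K,1)\neq0$. The existence of such $K$ and $\chi$ is discussed there.

Let $\Phi/\Q_p$ be a sufficiently large finite extension, with ring of integers $\cO$ and uniformiser $\varpi$. Put $T=T_pE\otimes\cO$ and $V=T[1/p]$. Let $F^+T\subset T$ be the ordinary line at $p$, and $F^-T=T/F^+T$. For a character $\mu:G_K\to R^\times$ we write $T\otimes\mu$ for $T\otimes_\cO R$ with the diagonal action. Frobenius elements are arithmetic, and $\Sigma$ is the set of places dividing $pqND_K\infty$.

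By (h1) the curve $E$ has no complex multiplication, so $G_K$ has open image in $\mathrm{Aut}(T_pE)$ by \cite{Ser}. Since $D_K$ is prime to $pN$, the field $K$ is not contained in $\Q(E[p])$, and so $E[p]$ is absolutely irreducible over $K$.

\subsection{The $\Lambda$-adic class}

Put $\Lambda=\cO[[X]]$. Let $\Psi:G_K\to(1+X)^{\Z_p}$ be the universal character of the $\Z_p$-extension of $K$ unramified outside $\pp$. Then $\xi=\Psi^{1-\cc}$ is the universal character of the anticyclotomic $\Z_p$-extension $K_\infty=\bigcup_kK_k$. It is nontrivial on the decomposition group of every prime of $K$ that is split over $\Q$.

Let $\bg$ and $\bg^*$ be the CM Hida families with Galois representations $\Ind_K^\Q(\psi^{-1}\Psi)$ and $\Ind_K^\Q(\psi\Psi)$. At $X=0$ they specialise to $p$-stabilisations of dual theta series of weight one. The self-dual twist of the tensor product of $T$ and these two representations is
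\[
\Ind_K^\Q(T\otimes\xi)\oplus\Ind_K^\Q(T\otimes\chi^{-1}\otimes\Lambda).
\]
The big diagonal class of \cite[\S8.1]{BSV}, projected by the test vectors of \cite{Hsi}, has a component
\[
\bz\in\rH^1(K,T\otimes\xi)
\]
in the first summand. Its reduction modulo $X$ is the class $\kappa_p(E)$ of \cite[Def.~5.1.1]{Cas}.

Let $\Theta\in\Lambda$ be the theta element of Bertolini--Darmon \cite{BD96}. Its square interpolates the central values of the anticyclotomic twists of $L(E/K,s)$. Let $\mathcal X$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)\otimes\cO$.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item There is an injective $\Lambda$-linear map $\rH^1(K_\pp,F^-T\otimes\xi)\to\Lambda$ with finite cokernel which sends the image of $\bz$ to $\Theta$ times a unit of $\Lambda[1/p]$.
\item The element $\Theta$ is nonzero, $\mathcal X$ is $\Lambda$-torsion, and $\mathrm{char}_\Lambda(\mathcal X)=(\Theta^2)$ in $\Lambda[1/p]$.
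\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines the reciprocity law of \cite{BSV,DR22} with the factorisation \cite[Prop.~8.1]{Hsi} and (h3); see \cite[Thm.~4.1.1 and Prop.~2.4.1]{Cas}. Part (2) is \cite[Thm.~4.2.1]{Cas}, which rests on \cite{Vat,BD05,SU,Wan}.
\end{proof}

\begin{lem}\label{lem:elem}
\begin{enumerate}
\item The functor $\rH^1(K,-)$ is left exact on compact $\cO[G_K]$-modules whose simple subquotients are twists of $T/\varpi$. In particular it takes $p$-torsion-free modules of this kind to $p$-torsion-free modules.
\item Suppose $M$ has a separated decreasing filtration with graded pieces $(T\otimes\xi)/\varpi$. If $g\in G_K$ has $\xi(g)\neq1$, then $g-u$ is injective on $M$ for every $u\in\Z_p^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), no subquotient has nonzero invariants. In (2), the determinant of $g-u$ on a graded piece is a nonzero polynomial in $\xi(g)$, and $\xi(g)\bmod\varpi$ is transcendental over $\cO/\varpi$.
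\end{proof}

\subsection{Tame norm relations}

For each prime $\ell\notin\Sigma$ split in $K$, fix a prime $\fl\mid\ell$. Let $m$ run over the squarefree products of such $\ell$, and put $\mathfrak m=\prod_{\ell\mid m}\fl$. Let $H_m$ be the maximal $p$-quotient of the ray class group modulo $\mathfrak m$, with Artin map $\theta_m:G_K\to H_m$, and put
\[
B_m=\Lambda[H_m],\qquad \xi_m=\xi\cdot\theta_m^{1-\cc}:G_K\to B_m^\times.
\]
For $p\nmid h_K$ the next result is essentially \cite[Thm.~A]{CD}, and the proof follows the method of that paper and of \cite{ACR}.

\begin{thm}\label{thm:ES}
There are classes $z_m\in\rH^1(K,T\otimes\xi_m)$, unramified outside $\Sigma$ and $m$, such that:
\begin{enumerate}
\item the augmentation $B_1\to\Lambda$ sends $z_1$ to $\bz$;
\item the map $B_{m\ell}\to B_m$ sends $z_{m\ell}$ to $Q_\ell z_m$, for an element $Q_\ell\in B_m$ with
\[
Q_\ell\equiv a_\ell-\xi_m(\Fr_\fl)-\xi_m(\Fr_\fl)^{-1}\pmod{\ell-1};
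\]
\item $\loc_{\ppbar}(z_m)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The CM modules.} Put $\mu_m=\psi^{-1}\Psi\theta_m$ and $\mu_m^*=\psi\Psi\theta_m^{-\cc}$. Their theta series are ordinary $B_m$-adic eigenforms of tame level $Cm$, where $C$ is the tame level of $\bg$. Let $W_m$ and $W_m^*$ be the base changes of $\varprojlim_s\rH^1_{\text{\'et}}(Y_1(Cmp^s)_{\overline\Q},\Z_p(1))^{\ord}$ along the corresponding maps from the Hecke algebra to $B_m$. For $\ell\nmid m$, let $\alpha,\beta$ (resp.\ $\alpha^*,\beta^*$) be the values of $\mu_m$ (resp.\ $\mu_m^*$) at $\Fr_\fl,\Fr_{\flbar}$. Let $\pi_1,\pi_2$ be the push-forwards from level $m\ell$ to level $m$ along $z\mapsto z$ and $z\mapsto\ell z$. By \cite[Cor.~5.2.6]{LLZ} there are isomorphisms $W_m\simeq\Ind_K^\Q\mu_m$ and $W_m^*\simeq\Ind_K^\Q\mu_m^*$ under which the maps
\begin{equation}\label{eq:norm}
\pi_1-\ell^{-1}\alpha\,\pi_2:W_{m\ell}\to W_m,\qquad \pi_1-\ell^{-1}\beta^*\pi_2:W_{m\ell}^*\to W_m^*
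\end{equation}
are induced by $B_{m\ell}\to B_m$. (As in \cite[\S3.2.3]{BL} and \cite[\S3.3]{Cas}, we use this result for a residual representation that is irreducible and $p$-distinguished. Ours is so by (h3).) The product of the two determinants does not involve $\theta_m$, and the self-dual twist of $T\otimes W_m\otimes_{B_m}W_m^*$ has $\Ind_K^\Q(T\otimes\xi_m)$ as a direct summand, compatibly in $m$.

\emph{The classes.} The big diagonal class is the push-forward of a determinant section $\mathrm{Det}$ along the diagonal of the cube of a modular curve, followed by operations at $p$. Perform this construction with $\Gamma_1(m)$-level added to the curve, and remove the added level from the first factor by $\pi_1$. The test vectors are combinations of degeneracy maps at primes in $\Sigma$, so they can be applied at every level $m$, and they commute with $\pi_1$, $\pi_2$ and the Hecke and diamond operators outside $\Sigma$. We obtain a class $\tilde z_m\in\rH^1(\Q,M)$, where $M$ is $T\otimes W_m\otimes_\Lambda W_m^*$ with the same twist as above.

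The group $(\Z/m\Z)^\times$, acting by diamond operators on the last two factors at once, fixes $\tilde z_m$. Since $p\nmid\#\cO_K^\times$, it acts on the free $\Lambda[H_m\times H_m]$-module $M$ through a subgroup $\Delta$ of the antidiagonal whose order is the $p$-part of $\prod_{\ell\mid m}(\ell-1)$. By Lemma~\ref{lem:elem}(1), $\tilde z_m$ comes from $M^\Delta=(\sum_{d\in\Delta}d)M$. The image of $\tilde z_m$ in $\rH^1(K,T\otimes\xi_m)$ is therefore divisible by $\prod_{\ell\mid m}(\ell-1)$, uniquely by the same lemma. Let $z_m$ be the quotient, multiplied by $\prod_{\ell\mid m}\chi(\Fr_\fl)$. Then (1) holds.

\emph{Proof of (2).} Let $D_m$ be the diagonal class of level $m$, with the first factor projected to $T$, and put $w=\Psi^{1+\cc}(\Fr_\fl)$, which specialises to $\ell^{l-1}$ in weight $l\equiv1\pmod{p-1}$. Base change and the projection formula give
\begin{align*}
(\pi_1\otimes\pi_1)D_{m\ell}&=(\ell^2-1)D_m,&(\pi_2\otimes\pi_1)D_{m\ell}&=(\ell-1)(T_\ell\otimes1)D_m,\\
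(\pi_2\otimes\pi_2)D_{m\ell}&=(\ell-1)\ell w^{-1}a_\ell D_m,&(\pi_1\otimes\pi_2)D_{m\ell}&=(\ell-1)(1\otimes T_\ell)D_m
\end{align*}
(cf.\ \cite[\S4]{ACR}). Here $(\ell-1)T_\ell=\pi_2\circ\pi_1^*$, so that $T_\ell$ acts on $W_m$ by $\ell(\alpha^{-1}+\beta^{-1})$, and similarly on $W_m^*$. The factor $\ell w^{-1}$ arises because $z\mapsto\ell z$ acts on $p$-adic Tate modules as $\ell^{-1}$ times an isogeny of degree $\ell$, and so multiplies $\mathrm{Det}$ by $\ell^{2-l}$ in weight $(2,l,l)$. Put $F=\xi_m(\Fr_\fl)$ and $u=\chi(\Fr_\fl)^{-1}$. Then $\alpha/\beta=uF$, $\beta^*/\alpha^*=uF^{-1}$ and $\alpha\beta^*=uw$. Hence the tensor product of the maps \eqref{eq:norm} produces $\ell-1$ times the factor
\[
(\ell+1)-\Bigl(1+\frac{\alpha}{\beta}\Bigr)-\Bigl(1+\frac{\beta^*}{\alpha^*}\Bigr)+\frac{\alpha\beta^*a_\ell}{\ell w}
=(\ell-1)+u\Bigl(\frac{a_\ell}{\ell}-F-F^{-1}\Bigr).
\]
With our normalisation of $z_m$, this is (2).

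\emph{Proof of (3).} At a character of $H_m$ of conductor $\mathfrak m$, the class $z_m$ specialises to a multiple of a component of the big diagonal class of another pair of CM families. That class is balanced \cite[Cor.~8.2]{BSV}, so the component is trivial at $\ppbar$, as in \cite[Prop.~3.3.1]{Cas}. By (2) the same holds at every character of $H_m$. Thus $\loc_{\ppbar}(z_m)$ is killed by a power of $p$. But $\rH^1(K_{\ppbar},T\otimes\xi_m)$ has no $p$-torsion, since $\rH^0(K_{\ppbar},(T\otimes\xi_m)/p)=0$ by Lemma~\ref{lem:elem}(2).
\end{proof}

\section{Kolyvagin derivatives}

In this section we differentiate the classes $z_m$ and compute the restrictions of the derivatives at the auxiliary primes.

\subsection{Construction}\label{ss:der}

By the open image theorem we may fix an element $\tau$ of the closed commutator subgroup of $G_K$ that acts on $T$ as a nontrivial unipotent. Put $F_k=K_k(E[p^k])$. Let $\mathcal L_k$ be the set of primes $\ell\notin\Sigma$ whose Frobenius in $\Gal(F_k/\Q)$ is conjugate to $\tau$, and $\mathcal N_k$ the set of their squarefree products. Every $\ell\in\mathcal L_k$ splits completely in $K_k$, and satisfies $\ell\equiv1$ and $a_\ell\equiv2\pmod{p^k}$.

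For $x\in H_\ell$, the power $x^{h_K}$ lies in the $p$-part of $(\cO_K/\fl)^\times$. Let $\log_\ell(x)\in\Z/p^k\Z$ be its discrete logarithm with respect to a generator fixed once and for all. The homomorphism $\phi_\ell=\log_\ell\circ\,\theta_\ell^{1-\cc}:G_K\to\Z/p^k\Z$ changes sign under conjugation by $\cc$, and maps each inertia group above $\ell$ onto $h_K(\Z/p^k\Z)$.

Put $R_k=\Lambda/(p^k,(1+X)^{p^k}-1)$ and $\bT_k=(T\otimes\xi)\otimes_\Lambda R_k$. For $n\in\mathcal N_k$ consider the ring homomorphism
\[
B_n\to(\Lambda/p^k)[\ep_\ell:\ell\mid n]/(\ep_\ell^2:\ell\mid n),\qquad H_n\ni x\mapsto\prod_{\ell\mid n}\bigl(1+\log_\ell(x)\ep_\ell\bigr).
\]
Let $M_n$ be the base change of $T\otimes\xi_n$ along it, and $Z_n\in\rH^1(K,M_n)$ the image of $z_n$. In this section a bar denotes $\otimes_\Lambda R_k$. Let $J$ be the ideal generated by the $\ep_\ell$ and put $\ep_n=\prod_{\ell\mid n}\ep_\ell$, so that $\ep_n\overline M_n\simeq\bT_k$. If $F$ is the value of $\xi_{n/\ell}$ at the Frobenius of either prime above $\ell$, then on $M_{n/\ell}$ we have
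\begin{equation}\label{eq:Q}
Q_\ell=-F^{-1}(F-1)^2,\qquad\text{and hence}\qquad\overline Q_\ell\in J^2.
\end{equation}

\begin{lem}
There is a unique $\kappa_{n,k}\in\rH^1(K,\bT_k)$ with $\overline Z_n=\ep_n\kappa_{n,k}$. It is unramified outside $\Sigma$ and $n$, and it reduces to $\kappa_{n,a}$ for $a\leq k$.
\end{lem}

\begin{proof}
By induction on $n$ and \eqref{eq:Q}, the image of $\overline Z_n$ in $\rH^1(K,\overline M_{n/\ell})$ is $\overline Q_\ell\ep_{n/\ell}\kappa_{n/\ell,k}=0$. The kernel of $\overline M_n\to\bigoplus_{\ell\mid n}\overline M_{n/\ell}$ is $\ep_n\overline M_n$. Existence and uniqueness thus follow from Lemma~\ref{lem:elem}(1), which holds equally with restricted ramification. The last assertion follows from uniqueness.
\end{proof}

\subsection{Local behaviour}

The next proof is a variant of the cocycle computations in \cite[Ch.~4]{Rub} and \cite[App.~A]{MR}.

\begin{prop}\label{prop:local}
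Let $n\in\mathcal N_k$ have $i$ prime factors.
\begin{enumerate}
\item Let $G_w\subset G_K$ be a decomposition group above a prime $\ell\mid n$, and $\varphi\in G_w$ a Frobenius element. The restriction of $\kappa_{n,k}$ to $G_w$ is represented by the cocycle
\[
g\mapsto\phi_\ell(g)\cdot(\varphi-1)\kappa_{n/\ell,k}(\varphi).
\]
\item There is $\delta\in\Lambda\smallsetminus X\Lambda$, independent of $n$ and $k$, with $\delta^i\loc_{\ppbar}(\kappa_{n,k})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We drop $k$ from the notation, choose cocycles for the classes $\kappa_m$, and write $db$ for the coboundary $g\mapsto(g-1)b$. The map $d$ is injective on all the modules below.

Let $\ell\mid m\mid n$. The inertia group $I_w$ acts on $T\otimes\xi_m$ through the cyclic group $I=\ker(H_m\to H_{m/\ell})$, whose order is divisible by $p^k$. By Lemma~\ref{lem:elem}(2), $\rH^1(I_w,T\otimes\xi_m)=(T\otimes\xi_{m/\ell})(-1)$ has no nonzero $\varphi$-invariants. So on $G_w$ the class $z_m$ comes from the submodule $(T\otimes\xi_m)^{I}=(\sum_{x\in I}x)(T\otimes\xi_m)$. Since $p$ is odd, this submodule maps to zero in $M_m$. Hence $Z_m$ is represented by a cocycle $c_m$ vanishing on $G_w$, and $c_m$ is unique because $\varphi-1$ is injective on $M_m$. By uniqueness, $c_m\bmod\ep_{\ell'}$ equals $Q_{\ell'}c_{m/\ell'}$ for each prime $\ell'\mid m/\ell$.

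Write $\overline c_m=\ep_m\kappa_m+db_m$ with $b_m\in\overline M_m$. Then $b_m\bmod\ep_{\ell'}$ equals $\overline Q_{\ell'}b_{m/\ell'}$. We claim that $b_m\in\ep_{m/\ell}\overline M_m$. Indeed, by induction $b_{m/\ell'}$ lies in $\ep_{m/\ell\ell'}\overline M_{m/\ell'}$, which is killed by $J^2$, so $b_m$ is divisible by every $\ep_{\ell'}$. After changing $\kappa_n$ by a coboundary, we may thus assume that $b_n=\ep_{n/\ell}v$ with $v\in\bT_k$.

To compute $v$, choose a cocycle $c$ representing $Z_{n/\ell}$ with $\overline c=\ep_{n/\ell}\kappa_{n/\ell}$, and write
\[
c_n\bmod\ep_\ell=Q_\ell c+db,\qquad b\in M_{n/\ell}.
\]
As $\overline Q_\ell\overline c=0$, we have $\overline b=\ep_{n/\ell}v$. The determinant of $\varphi-1$ on $M_{n/\ell}$ is $1-a_\ell F+\ell F^2=(F-1)^2$. Evaluating the last display at $\varphi$, and using \eqref{eq:Q} and the injectivity of $\varphi-1$, we get
\[
b=F^{-1}\mathrm{adj}(\varphi-1)\,c(\varphi).
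\]
On $\ep_{n/\ell}\overline M_{n/\ell}\simeq\bT_k$ we have $F=1$, and $\varphi-1$ has trace and determinant zero. Hence $v=-(\varphi-1)\kappa_{n/\ell}(\varphi)$, and $G_w$ fixes $v$. For $g\in G_w$ we conclude that $0=\overline c_n(g)=\ep_n(\kappa_n(g)+\phi_\ell(g)v)$, as required.

(2) Let $g\in G_{K_{\ppbar}}$ be a Frobenius element fixing $\mu_{p^\infty}$. Its eigenvalues on $V$ are the unit root of $x^2-a_px+p$ and its inverse, so $\delta=\det(g-1\mid T\otimes\xi)$ is not divisible by $X$. Now $\delta$ kills $\rH^0(K_{\ppbar},\bT_k)$, and the $J$-adic filtration of $\overline M_n/\ep_n$ has $i$ graded pieces, each a sum of copies of $\bT_k$. So $\delta^i$ kills $\rH^0(K_{\ppbar},\overline M_n/\ep_n)$. By Theorem~\ref{thm:ES}(3), $\loc_{\ppbar}(\kappa_{n,k})$ lies in the image of this group.
\end{proof}

\section{Patched Selmer groups}

In this section we let $k\to\infty$, following \cite{Swe}. We obtain a Kolyvagin system over $A=\Phi[[X]]$, and deduce from Theorem~\ref{thm:input} a criterion for its members to be nonzero modulo $X$. Put $A_j=A/X^j$ and $\bV_j=(T\otimes\xi)\otimes_\Lambda A_j$, so that $\bV_1=V$. Dimensions are taken over $\Phi$.

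\subsection{Ultraprimes}

Fix a non-principal ultrafilter on the positive integers; ``almost all $k$'' refers to it. By an \emph{ultraprime} $\ell$ we mean a sequence of primes $\ell_k\in\mathcal L_k$, together with decomposition groups above them, Frobenius elements $\varphi_k$ equal to $\tau$ on $F_k$, and generators $\iota_k$ of tame inertia. We now write $\fl$ for the sequence of primes of $K$ determined by these decomposition groups, and $\flbar$ for its conjugate. A \emph{vertex} is a finite set $n$ of ultraprimes whose $k$-th terms are distinct for almost all $k$; let $n_k$ be the product of these terms. The notation $n\ell$ stands for a vertex $n\sqcup\{\ell\}$.

For a finite $\cO[G_{K,\Sigma}]$-module $M$, let $\rH^i_n(M)$ be the ultraproduct of the groups $\rH^i(G_{K,\Sigma\cup n_k},M)$, and define the local groups $\rH^i_\fl(M)$ and $\rH^i_{\flbar}(M)$ in the same way. The groups involved have bounded order, so these ultraproducts are finite. We extend the definitions to lattices $L$ by taking the inverse limit over the $L/p^a$, and to $\Phi$-vector spaces by inverting $p$. All these operations are exact, so the usual long exact sequences hold, and the cohomology of a lattice is finitely generated over $\cO$. Note that $\rH^1_\emptyset$ is the usual cohomology of $G_{K,\Sigma}$, and that $\rH_n^1$ depends only on the integers $n_k$.

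Let $(v_1,v_2)$ be a basis of $V$ with $\tau v_1=v_1$ and $\tau v_2=v_1+v_2$. Evaluating cocycles at $\varphi_k$ and $\iota_k$ gives an isomorphism
\[
(\lambda_\ell,\partial_\ell):\rH^1_\fl(\bV_j)\xrightarrow{\ \sim\ }\bV_j/(\tau-1)\bV_j\oplus\bV_j^{\tau=1}=A_jv_2\oplus A_jv_1\simeq A_j^2.
\]
The same holds for the module $\bV_j'$ defined with $\xi^{-1}$ in place of $\xi$. Complex conjugation gives an $A_j$-linear map $x\mapsto x^\cc$ from the cohomology of $\bV_j$ to that of $\bV'_j$. We put $\bar\lambda_\ell(x)=\lambda_\ell(x^\cc)$ and $\bar\partial_\ell(x)=\partial_\ell(x^\cc)$; these are coordinates on $\rH^1_{\flbar}(\bV_j)$. The subspace $\rH^1_n(\bV_j)\subset\rH^1_{n\ell}(\bV_j)$ is cut out by $\partial_\ell=\bar\partial_\ell=0$.

\begin{lem}\label{lem:cheb}
Let $n$ be a vertex. The forms $\lambda_\ell$, for $\ell$ such that $n\ell$ is a vertex, are Zariski dense in the dual of $\rH^1_n(V)$.
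\end{lem}

\begin{proof}
Let $G=\prod_kG_{F_k}$. Evaluation of cocycles attaches to each $x\in\rH^1_n(V)$ a homomorphism $G\to V$, $g\mapsto x(g)$, with $G_K$-stable image. Some element of $G_K$ acts on $T$ as a scalar $u\neq1$. It is central in $\Gal(F_k/K)$, so $u-1$ kills $\rH^1(F_k/K,T/p^a)$ for all $a\leq k$. Hence the homomorphism attached to $x\neq0$ is nonzero, and its image spans $V$.

It follows that the forms $x\mapsto x(g)\in V/(\tau-1)V=\Phi$, for $g\in G$, make up a subgroup that spans the dual of $\rH^1_n(V)$. In characteristic zero such a subgroup is Zariski dense, and so is its translate by $x\mapsto x(\tau)$. Each form $x\mapsto x(g)+x(\tau)$ is some $\lambda_\ell$. Indeed, represent generators of $\rH^1_n(T)$ modulo each $p^a$ by sequences of cocycles. By Chebotarev's theorem, choose $\ell_k\nmid n_k$ with $\varphi_k=g_k\tau$ on a finite Galois extension of $\Q$ which contains $F_k$ and through which the $k$-th cocycles for all $a\leq k$ factor.
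\end{proof}

\subsection{Duality}

The Weil pairing induces $\bV_j\times\bV'_j\to A_j(1)$, and hence local pairings $\langle\,,\rangle_v$ with values in $A_j$. These are perfect, and the images of $\rH^1_n(\bV_j)$ and $\rH_n^1(\bV'_j)$ in the sums of the local groups are exact annihilators. To see this, note that for finite coefficients both statements pass to ultraproducts from the theorems of Tate and Poitou--Tate. For a lattice $L$, the map $\rH^1(L)/p^a\to\rH^1(L/p^a)$ is injective with cokernel $\rH^2(L)[p^a]$ of bounded order, both locally and globally. Letting $a\to\infty$ shows that the rational local pairings are perfect, and that the two images are orthogonal of complementary dimensions. The places of $\Sigma$ prime to $p$ do not contribute, since the local cohomology of $V$ vanishes there.

The pairing on $\rH^1_\fl(V)$ is symmetric. The line $\partial_\ell=0$ is isotropic, being unramified, and so is the line $\lambda_\ell=0$, which is the image of $\rH^1_\fl(\Phi v_1)$. We may therefore rescale $\partial_\ell$ (and with it $\bar\partial_\ell$) by an element of $\Phi^\times$ so that
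\[
\langle x,y\rangle_\fl=\lambda_\ell(x)\partial_\ell(y)+\partial_\ell(x)\lambda_\ell(y).
\]
This then holds for all $j$ by extension of scalars. Put $\mathcal H_p=\rH^1(K_\pp,\bV_j)\oplus\rH^1(K_{\ppbar},\bV_j)$ and $\mathcal H_\ell=\rH^1_\fl(\bV_j)\oplus\rH^1_{\flbar}(\bV_j)$, with the perfect symmetric pairings
\[
[x,y]_p=\langle x,y^\cc\rangle_\pp+\langle y,x^\cc\rangle_\pp,\qquad [x,y]_\ell=\langle x,y^\cc\rangle_\fl+\langle y,x^\cc\rangle_\fl.
\]
Call a submodule \emph{Lagrangian} if it equals its orthogonal complement. We have shown the first part of the next lemma, and the second follows from it by linear algebra.

\begin{lem}\label{lem:PT}
The image of $\rH^1_n(\bV_j)$ in $\bigoplus_{v\in\{p\}\cup n}\mathcal H_v$ is Lagrangian. If Lagrangian conditions are imposed at all $v$ but one, the classes satisfying them have Lagrangian image in the remaining $\mathcal H_v$.
\end{lem}

\subsection{The Kolyvagin system}

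For a vertex $n$, put
\[
\cS_j(n)=\bigl\{x\in\rH^1_n(\bV_j):\loc_{\ppbar}(x)=0,\ \lambda_\ell(x)=\bar\lambda_\ell(x)=0\text{ for all }\ell\in n\bigr\},\qquad\cS(n)=\varprojlim_j\cS_j(n).
\]
These local conditions are Lagrangian. Since $\rH^0(K_{\ppbar},V)=0$, the sequences
\[
0\to\cS_{j-1}(n)\xrightarrow{X}\cS_j(n)\to\cS_1(n)
\]
are exact. Hence $\dim\cS_j(n)\leq j\dim\cS_1(n)$, and each nonzero element of $\cS(n)$ can be written uniquely as $X^dx$ with $x$ \emph{primitive}, that is, with nonzero image in $\cS_1(n)$.

Each ring $\Lambda/(p^a,X^j)$ is a quotient of $R_k$ for large $k$, so the classes $\kappa_{n_k,k}$ define an element of $\varprojlim_j\rH^1_n(\bV_j)$. It lies in $\cS(n)$ by Proposition~\ref{prop:local}, since $\delta\in A^\times$. The limit of $\phi_{\ell_k}(\iota_k)$ lies in $h_K\Z_p^\times$, and $\phi_{\ell_k}$ changes sign under $\cc$. So by Proposition~\ref{prop:local}(1) there are constants $b_\ell\in\Phi^\times$ such that, on dividing the above element by $\prod_{\ell\in n}b_\ell$, we obtain classes $\bk_n\in\cS(n)$ with
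\begin{equation}\label{eq:KS}
\bk_\emptyset=\bz,\qquad\partial_\ell(\bk_{n\ell})=\lambda_\ell(\bk_n),\qquad\bar\partial_\ell(\bk_{n\ell})=-\bar\lambda_\ell(\bk_n).
\end{equation}
Let $\kappa_n\in\cS_1(n)$ be the image of $\bk_n$. Complex conjugation acts on $\rH^1_n(V)$, and we write $x^\pm=\frac12(x\pm x^\cc)$. Then \eqref{eq:KS} gives
\begin{equation}\label{eq:KSpm}
\partial_\ell(\kappa_{n\ell}^\pm)=\lambda_\ell(\kappa_n^\mp).
\end{equation}

\begin{prop}\label{prop:line}
If $\kappa_n\neq0$, then $\dim\cS_1(n)=1$.
\end{prop}

\begin{proof}
Let $x\in\cS_1(n)$. For every $\ell$, Lemma~\ref{lem:PT} gives $[x,\kappa_{n\ell}]_\ell=0$, which by \eqref{eq:KS} reads $\lambda_\ell(x^+)\lambda_\ell(\kappa_n^-)=\lambda_\ell(\kappa_n^+)\lambda_\ell(x^-)$. By Lemma~\ref{lem:cheb},
\begin{equation}\label{eq:tensor}
x^+\otimes\kappa_n^-=\kappa_n^+\otimes x^-.
\end{equation}
If $\kappa_n^+$ and $\kappa_n^-$ are both nonzero, then $x\in\Phi\kappa_n$. Otherwise suppose $\kappa_n^-=0$, the other case being symmetric. Then $x^-=0$ for all $x\in\cS_1(n)$. Choose $\ell$ with $\lambda_\ell(\kappa_n)\neq0$, so that $\kappa_{n\ell}^-\neq0$ by \eqref{eq:KSpm}. If $x\in\cS_1(n)$ and $\lambda_\ell(x)=0$, then $x\in\cS_1(n\ell)$, and \eqref{eq:tensor} at the vertex $n\ell$ forces $x=0$. So $\lambda_\ell$ is injective on $\cS_1(n)$.
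\end{proof}

\subsection{Primitivity}

Call a vertex $n$ \emph{sharp} if $\bk_n=X^dx_n$ with $x_n$ primitive, and
\[
\dim\cS_j(n)\geq j+2d\quad\text{for all large }j.
\]
If $n$ is sharp then $\cS_1(n)\neq0$. Since $\dim\cS_j(n)\leq j\dim\cS_1(n)$, we also have
\begin{equation}\label{eq:sharp}
n\text{ sharp and }\dim\cS_1(n)=1\quad\Longrightarrow\quad\kappa_n\neq0.
\end{equation}

\begin{prop}\label{prop:base}
The empty vertex is sharp.
\end{prop}

\begin{proof}
For $v\mid p$ the groups $\rH^0$ and $\rH^2$ of $F^\pm V$ over $K_v$ vanish. So $\rH^1(K_v,\bV_j)$ is an extension of $\rH^1(K_v,F^-\bV_j)$ by $\rH^1(K_v,F^+\bV_j)$, both are free of rank one over $A_j$, and they are obtained by base change from the cohomology of $F^\pm T\otimes\xi$. By Theorem~\ref{thm:input} we can write $\bk_\emptyset=X^dx$ with $x$ primitive, and the image of $x$ in $\varprojlim_j\rH^1(K_\pp,F^-\bV_j)\simeq A$ has valuation $e=\ord_X(\Theta)-d$.

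Let $\cS_j^{\ord}\subset\rH^1_\emptyset(\bV_j)$ be the classes coming from $F^+\bV_j$ at both primes above $p$. By the control theorem \cite{Maz} and Theorem~\ref{thm:input}(2),
\[
\dim\cS_j^{\ord}=\dim(\mathcal X\otimes_\Lambda A_j)=2(d+e)\quad\text{for large }j.
\]
Put $\cS_j^0=\cS_j^{\ord}\cap\cS_j(\emptyset)$. For $y\in\cS_j^{\ord}$, Lemma~\ref{lem:PT} gives $\langle x,y^\cc\rangle_\pp=0$, so that $X^e\loc_{\ppbar}(y)=0$. Hence $\dim\cS_j^0\geq2(d+e)-e$. On the other hand, $x$ generates a submodule of $\cS_j(\emptyset)/\cS_j^0$ of dimension $j-e$. Adding these gives $\dim\cS_j(\emptyset)\geq j+2d$.
\end{proof}

\begin{prop}\label{prop:step}
If $n$ is sharp and $\lambda_\ell(x_n)\in A^\times$, then $n\ell$ is sharp.
\end{prop}

\begin{proof}
Write $\bk_n=X^dx_n$, and use the coordinates $(\lambda_\ell,\bar\lambda_\ell,\partial_\ell,\bar\partial_\ell)$ on $\mathcal H_\ell$. The image of $x_n$ is $e_0=(\alpha,\beta,0,0)$ with $\alpha$ a unit. Put $e_1=(0,1,0,0)$ and $e_2=(0,0,\alpha,-\beta)$. Then $(e_0,e_1,e_2)$ is a basis of $e_0^\perp$, the vectors $e_1,e_2$ are isotropic, and $[e_1,e_2]_\ell=\alpha$.

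Let $Y\subset\mathcal H_\ell$ be the image of the classes in $\rH^1_{n\ell}(\bV_j)$ satisfying the conditions that define $\cS_j(n)$ at $p$ and at $n$. It is Lagrangian by Lemma~\ref{lem:PT} and contains $e_0$. Hence $Y=A_je_0\oplus Y'$, with $Y'\subset A_je_1\oplus A_je_2$ isotropic of dimension $j$. Let $X^aA_j$ and $X^bA_j$, with $0\leq a,b\leq j$, be the two projections of $Y'$. Some element of $Y'$ has coordinates generating both ideals, and its isotropy gives $a+b\geq j$. Comparing dimensions,
\[
Y=A_je_0\oplus X^{j-b}A_je_1\oplus X^bA_je_2.
\]
The image of $\cS_j(n)$ in $Y$ is the sum of the first two terms, the image of $\cS_j(n\ell)$ is the third, and the two kernels agree. Thus $\dim\cS_j(n\ell)=\dim\cS_j(n)-2b$.

By \eqref{eq:KS} the class $\bk_{n\ell}$ maps to $X^de_2\in A^4$, so it is nonzero. Write $\bk_{n\ell}=X^{d'}x_{n\ell}$ with $x_{n\ell}$ primitive. Then $X^{d-d'}e_2\in Y$, so $b\leq d-d'$. For large $j$ we get $\dim\cS_j(n\ell)\geq j+2d-2b\geq j+2d'$.
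\end{proof}

\section{Main results}

In this section we determine the derived classes up to the order at which they span the Selmer group. We write $\rH^1(\Q,V)=\rH^1(G_{\Q,\Sigma},V)$. Its subspaces $\Sel(\Q,V)$ and $\Sel_0(\Q,V)$ consist of the classes whose restriction at $p$ lies in $\rH^1_f=E(\Q_p)\hat\otimes\Phi$, respectively is zero.

\subsection{Derived generalised Kato classes}

For $n\in\mathcal N_k$, let $\kappa_{n,k}(E)\in\rH^1(\Q,T/p^k)$ be half the corestriction of $\kappa_{n,k}\bmod X$.

\begin{defn}
A \emph{derived generalised Kato class of order $i$} is an element $x\in\rH^1(G_{\Q,\Sigma},T)$ such that, for every $k$, we have $x\bmod p^k=\kappa_{n,k}(E)$ for some $n\in\mathcal N_k$ with $i$ prime factors. Let $\cK_i\subset\rH^1(\Q,V)$ be the $\Phi$-span of these classes, and put $\cK_i=0$ for $i<0$.
\end{defn}

\begin{thm}\label{thm:main}
Assume {\rm(h1)--(h3)}. Put $s=\dim_{\Q_p}\Sel_0(\Q,V_pE)$ and $t=\dim_{\Q_p}\Sel_0(\Q,V_pE^K)$, and suppose that $t\leq s$. Then
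\[
\cK_i=0\ \text{ for }i<s-1,\qquad
\cK_{s-1}=\begin{cases}\Sel_0(\Q,V)&\text{if }t<s,\\0&\text{if }t=s,\end{cases}\qquad
\cK_s=\rH^1(\Q,V).
\]
\end{thm}

\begin{cor}\label{cor:main}
Assume {\rm(h1)--(h3)}. Suppose that $E^K$ has analytic rank at most one and that $r=\dim\Sel(\Q,V)\geq1$. Then $\cK_i=0$ for $i<r-2$, and $\cK_{r-1}=\Sel(\Q,V)$. The space $\cK_{r-2}$ is $\Sel_0(\Q,V)$ if $\loc_p$ is nonzero on $\Sel(\Q,V)$, and is zero otherwise.
\end{cor}

\begin{proof}
The theorem of Gross--Zagier and Kolyvagin gives $t=0$. By global duality the image of $\rH^1(\Q,V)$ in $\rH^1(\Q_p,V)$ is a line. If $\loc_p$ is nonzero on $\Sel(\Q,V)$, this line is $\rH^1_f$, so $\Sel(\Q,V)=\rH^1(\Q,V)$ and $s=r-1$. Otherwise $\Sel(\Q,V)=\Sel_0(\Q,V)$ and $s=r$. In both cases Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{cor}\label{cor:two}
Assume {\rm(h1)--(h3)}, and suppose that $L(E,1)=0$ and $L(E^K,1)\neq0$. Then $r$ is even and positive, and
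\[
\cK_1\neq0\quad\Longleftrightarrow\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2.
\]
In that case $\cK_1=\Sel(\Q,V)$.
\end{cor}

\begin{proof}
By (h1) the curves $E$ and $E^K$ have the same root number, so $r$ is even by \cite{Nek}. Since $\Theta(0)=0$, Theorem~\ref{thm:input}(2) and the control theorem give $\Sel(K,V)\neq0$. As $\Sel(\Q,V_pE^K)=0$, we get $r>0$. Now apply Corollary~\ref{cor:main}.
\end{proof}

\begin{rem}
In the situation of Corollary~\ref{cor:two} the class $\kappa_p(E)$ descends to $\Q$ (see Lemma~\ref{lem:upper}) and spans $\cK_0$. The description of $\cK_0$ in Corollary~\ref{cor:main} is then \cite[Thm.~5.2.3]{Cas}.
\end{rem}

\subsection{The action of complex conjugation}

Taking eigenspaces in Lemma~\ref{lem:PT} with $j=1$, we see that the image of $\rH^1_n(V)^\pm$ in $\rH^1(K_\pp,V)\oplus\bigoplus_{\ell\in n}\rH^1_\fl(V)$ is Lagrangian. In particular, for $x,y$ of the same sign,
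\begin{equation}\label{eq:rec}
\langle x,y\rangle_\pp+\sum_{\ell\in n}\bigl(\lambda_\ell(x)\partial_\ell(y)+\partial_\ell(x)\lambda_\ell(y)\bigr)=0.
\end{equation}
Put
\[
H^\pm(n)=\{x\in\rH^1_n(V)^\pm:\lambda_\ell(x)=0\text{ for all }\ell\in n\},
\]
and let $Z^\pm(n)$ and $L^\pm(n)$ be the kernel and the image of $\loc_\pp$ on $H^\pm(n)$. Then $L^\pm(n)$ is Lagrangian, so it is one of the two isotropic lines of the quadratic plane $\rH^1(K_\pp,V)$. We have $H^+(\emptyset)=\rH^1(\Q,V)$, $Z^+(\emptyset)=\Sel_0(\Q,V)$ and $\dim Z^-(\emptyset)=t$.

The condition $\loc_{\ppbar}(x)=0$ is equivalent to $\loc_\pp(x^+)=\loc_\pp(x^-)$. So $\cS_1(n)$ is the fibre product of $H^+(n)$ and $H^-(n)$ over $\rH^1(K_\pp,V)$, and
\begin{equation}\label{eq:dim}
\dim\cS_1(n)=\dim Z^+(n)+\dim Z^-(n)+\dim\bigl(L^+(n)\cap L^-(n)\bigr).
\end{equation}

\begin{lem}\label{lem:move}
Fix a sign and omit it from the notation.
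\begin{enumerate}
\item If $\lambda_\ell$ is nonzero on $Z(n)$, then $H(n\ell)=H(n)\cap\ker\lambda_\ell$. Hence $\dim Z(n\ell)=\dim Z(n)-1$ and $L(n\ell)=L(n)$.
\item If $Z(n)=0$ and $\lambda_\ell$ is nonzero on $H(n)$, then $Z(n\ell)=0$ and $L(n\ell)\neq L(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in H(n)$ and $y\in H(n\ell)$, equation \eqref{eq:rec} reads $\langle x,y\rangle_\pp=-\lambda_\ell(x)\partial_\ell(y)$. In case (1), taking $x\in Z(n)$ with $\lambda_\ell(x)\neq0$ gives $\partial_\ell(y)=0$, so $y\in H(n)$. In case (2), $H(n)$ is a line $\Phi x$ on which $\lambda_\ell$ is injective. So every nonzero $y\in H(n\ell)$ has $\partial_\ell(y)\neq0$, and hence $\langle x,y\rangle_\pp\neq0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:limit}
The space $\cK_i$ is spanned by those $\kappa_n^+$, with $\#n=i$, that lie in $\rH^1(\Q,V)$.
\end{lem}

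\begin{proof}
Up to a nonzero scalar, $\kappa_n^+$ is the element of $\rH^1_n(T)^+$ defined by the classes $\kappa_{n_k,k}(E)$. Every derived class of order $i$ is such an element, since the prime factors of the integers in its definition can be arranged into a vertex. Conversely, if such an element lies in $\rH^1(\Q,V)$, its values on inertia at the members of $n$ vanish in $V$, hence in $T$. It therefore lies in $\rH^1_\emptyset(T)^+=\rH^1(G_{\Q,\Sigma},T)$, and its reduction modulo $p^a$ is $\kappa_{n_k,a}(E)$ for almost all $k$.
\end{proof}

\begin{lem}\label{lem:upper}
Suppose $t\leq s$. If $\#n<s-1$, then $\kappa_n=0$. If $\#n=s-1$, then $\kappa_n\in\Sel_0(\Q,V)$, and $\kappa_n=0$ when $t=s$. If $\#n=s$, then $\kappa_n^+\in\rH^1(\Q,V)$.
\end{lem}

\begin{proof}
The space $Z^\pm(n)$ contains the common kernel of the $\lambda_\ell$, $\ell\in n$, on $Z^\pm(\emptyset)$. These kernels have dimensions at least $s-\#n$ and $t-\#n$. The first two assertions thus follow from \eqref{eq:dim} and Proposition~\ref{prop:line}. If $\#n=s$, they give $\kappa^-_{n\smallsetminus\ell}=0$ for all $\ell\in n$, so $\partial_\ell(\kappa_n^+)=0$ by \eqref{eq:KSpm}.
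\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, it remains to show that $\cK_s$ lies in no hyperplane of $\rH^1(\Q,V)$, and that if $t<s$ then $\cK_{s-1}$ lies in no hyperplane of $\Sel_0(\Q,V)$. Let $U$ be a hyperplane of one of these two spaces, so that $\dim U$ is $s$ or $s-1$ respectively.

We construct sharp vertices $n(0)\subset n(1)\subset\dots\subset n(s)$, starting from $n(0)=\emptyset$ (Proposition~\ref{prop:base}). Given $n=n(i)$, use Lemma~\ref{lem:cheb} to choose $\ell$ such that $\lambda_\ell$ is nonzero on $x_n\bmod X$, and on each of the spaces
\[
H^\pm(n),\qquad Z^\pm(n),\qquad U\cap H^+(n)
\]
that is nonzero. Put $n(i+1)=n\ell$, which is sharp by Proposition~\ref{prop:step}. By Lemma~\ref{lem:move},
\[
\dim Z^+(n(i))=s-i,\quad\dim Z^-(n(i))=\max(t-i,0),\quad\dim U\cap H^+(n(i))=\max(\dim U-i,0).
\]
Moreover, at each step and for each sign, either $\dim Z^\pm$ drops by one, or $L^\pm$ is replaced by the other isotropic line, but not both. Each of these changes the parity of the right side of \eqref{eq:dim}, and there are two signs. So the parity of $\dim\cS_1(n(i))$ is independent of $i$.

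Let $n=n(s)$. Then $Z^\pm(n)=0$, and $\cS_1(n)\neq0$ because $n$ is sharp. By \eqref{eq:dim} and \eqref{eq:sharp}, $\cS_1(n)$ is a line spanned by $\kappa_n$. Since $Z^-(n)=0$, the class $\kappa_n^+\in H^+(n)$ is nonzero. It lies in $\cK_s$, and it does not lie in $U$ because $U\cap H^+(n)=0$.

Finally, suppose that $t<s$ and $U\subset\Sel_0(\Q,V)$ is a hyperplane, and let $n=n(s-1)$. By \eqref{eq:dim} the dimension of $\cS_1(n)$ is $1$ or $2$, and we have just seen that it is odd. So $\kappa_n\neq0$ by \eqref{eq:sharp}. This class lies in $\cK_{s-1}\cap H^+(n)$, and hence not in $U$.
\end{proof}

\subsection{An exact formula}

Assume from now on that $L(E,1)=0$ and $L(E^K,1)\neq0$. Put $\Sel=\Sel(\Q,V)$; its dimension $r\geq2$ is even.

Choose coordinates $(\lambda_p,\partial_p)$ on $\rH^1(K_\pp,V)$ as follows. The form $\lambda_p$ is the formal group logarithm $\log_p$ on $\rH^1_f$ and is zero on the other isotropic line. The form $\partial_p$ is zero on $\rH^1_f$, and is scaled so that $\langle x,y\rangle_\pp=\lambda_p(x)\partial_p(y)+\partial_p(x)\lambda_p(y)$. Then $p$ enters \eqref{eq:rec} in the same way as an ultraprime.

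Since $\Sel(\Q,V_pE^K)=0$, the map $(\partial_v)_v:\rH^1_n(V)^-\to\Phi^{\{p\}\cup n}$ is injective. It is bijective, because the source has Lagrangian image in a space of dimension $2(\#n+1)$. Let $(y_v)_v$ be the basis with $\partial_w(y_v)=\delta_{vw}$; the class $y_v$ does not depend on $n$. By \eqref{eq:rec} the matrix
\[
a_{vw}=\lambda_w(y_v)
\]
is skew-symmetric. For a list $I$ of even length, let $\Pf(I)$ be the Pfaffian of $(a_{vw})_{v,w\in I}$, with $\Pf(\emptyset)=1$. For a list $I=(v_1,\dots,v_m)$ of odd length, put
\[
y_I=\sum_{i=1}^m(-1)^{i-1}\Pf(I\smallsetminus v_i)\,y_{v_i}.
\]
Expanding a Pfaffian along its last column gives $\lambda_w(y_I)=\Pf(I,w)$, which is zero for $w\in I$.

We view an element $\eta\in\bigwedge^r\Sel$ as an alternating form on the dual of $\Sel$. Filling its first $r-1$ arguments gives an element of $\Sel$. For an ordered vertex $n$, let $\lambda_n$ be the list of forms $\lambda_\ell$, $\ell\in n$.

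\begin{thm}\label{thm:pf}
There is a unique $\eta\in\bigwedge^r\Sel(\Q,V)$ such that, for every ordered vertex $n$,
\[
\kappa_n^+=\begin{cases}\Pf(p,n)\cdot\eta(\lambda_n)&\text{if }\#n=r-1,\\[0.2em]
\Pf(n)\cdot\eta(\lambda_n,\log_p)&\text{if }\#n=r-2.\end{cases}
\]
Moreover $\eta\neq0$. In particular, if $r=2$ there is a basis $(P,Q)$ of $\Sel(\Q,V)$ with
\[
\kappa_p(E)=\log_p(P)Q-\log_p(Q)P,\qquad\kappa_\ell^+=\lambda_\ell(y_p)\cdot\bigl(\lambda_\ell(P)Q-\lambda_\ell(Q)P\bigr)
\]
for every ultraprime $\ell$.
\end{thm}

\begin{proof}
Fix a generator $\eta_0$ of $\bigwedge^r\Sel$. If $\#n=r-1$, then $\kappa_n^+$ lies in $\Sel$ by Lemma~\ref{lem:upper} (whether $s=r-1$ or $s=r$), and it is killed by the forms in $\lambda_n$. Call such a vertex \emph{regular} if $\Pf(p,n)\,\eta_0(\lambda_n)\neq0$.

\emph{Step 1: if $\#n=r-1$ and $\kappa_n^+\neq0$, then $n$ is regular.} By Proposition~\ref{prop:line} we have $\cS_1(n)=\Phi\kappa_n$. So $Z^-(n)=0$ and $H^-(n)$ is a line. The kernel of the matrix $(a_{vw})_{v,w\in\{p\}\cup n}$ is identified with $H^-(n)\cap\ker\lambda_p$. It has even dimension, so it is zero. Hence $\Pf(p,n)\neq0$ and $L^-(n)=\rH^1_f$. It follows that every element of $\Sel$ killed by $\lambda_n$ is the plus part of an element of $\cS_1(n)$. These elements therefore form a line, which means that $\eta_0(\lambda_n)\neq0$.

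Thus both sides of the first formula vanish when $n$ is not regular. For regular $n$ we have $\kappa_n^+=c(n)\Pf(p,n)\,\eta_0(\lambda_n)$ for a unique scalar $c(n)$, which does not depend on the ordering of $n$.

\emph{Step 2: $c$ is constant.} Let $\#n=r-2$, and let $m=n\ell\ell'$ be a vertex such that $n\ell$ and $n\ell'$ are regular and $D=\eta_0(\lambda_n,\lambda_\ell,\lambda_{\ell'})\neq0$. We claim that $\lambda_p(\kappa_m^-)=0$. If not, the isotropic vector $\loc_\pp(\kappa_m^-)=\loc_\pp(\kappa_m^+)$ is a nonzero element of $\rH^1_f$. Then \eqref{eq:rec} gives $\sum_{v\in m}\partial_v(\kappa_m^+)\lambda_v=0$ on $\Sel$. Since $D\neq0$, all the $\partial_v(\kappa_m^+)$ vanish. So $\kappa_m^+$ is an element of $\Sel$ killed by $\lambda_m$, and it is zero, a contradiction.

Now apply \eqref{eq:rec} to $\kappa_m^-$ and $y_{(p,n)}$. By the claim, only $\ell$ and $\ell'$ contribute, and by \eqref{eq:KSpm} we obtain
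\begin{align*}
0&=\lambda_\ell(\kappa_{n\ell'}^+)\Pf(p,n,\ell)+\lambda_{\ell'}(\kappa_{n\ell}^+)\Pf(p,n,\ell')\\
&=\bigl(c(n\ell)-c(n\ell')\bigr)\,D\,\Pf(p,n,\ell)\Pf(p,n,\ell').
\end{align*}
So $c(n\ell)=c(n\ell')$. Given a regular vertex $n\ell$, the conditions on $\ell'$ ask only that $\lambda_{\ell'}$ be nonzero on the two nonzero classes $y_{(p,n)}$ and $\eta_0(\lambda_{n\ell})$. Given two regular vertices, Lemma~\ref{lem:cheb} therefore lets us replace the first member of each by one and the same new ultraprime, keeping both regular and their values of $c$ unchanged. We then treat the second members, and so on. After $r-1$ steps the two vertices coincide.

So $c$ is constant, and the first formula holds with $\eta=c\,\eta_0$. Since $\cK_{r-1}\neq0$ by Corollary~\ref{cor:main}, regular vertices exist and $\eta$ is unique and nonzero.

\emph{Step 3: the second formula.} Let $\#n=r-2$ and $y=y_{(p,n)}$, so that $\partial_p(y)=\Pf(n)$. For any $\ell$, equation \eqref{eq:rec} for $\kappa_{n\ell}^-$ and $y$ gives
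\[
\lambda_\ell(\kappa_n^+)\lambda_\ell(y)+\lambda_p(\kappa_{n\ell}^+)\Pf(n)=0.
\]
Substituting the first formula for $\kappa_{n\ell}^+$, this becomes
\[
\lambda_\ell(y)\cdot\lambda_\ell\bigl(\kappa_n^+-\Pf(n)\,\eta(\lambda_n,\log_p)\bigr)=0.
\]
If $y\neq0$, the second formula follows from Lemma~\ref{lem:cheb}. If $y=0$, then all the principal Pfaffians of size $r-2$ of the matrix $(a_{vw})_{v,w\in\{p\}\cup n}$ vanish. In particular $\Pf(n)=0$, and this skew-symmetric matrix of size $r-1$ has a kernel of dimension at least $3$. Then $\dim Z^-(n)\geq2$, so $\kappa_n=0$ by Proposition~\ref{prop:line}, and the formula holds in this case too.
\end{proof}

\end{document}
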